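\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\begin{document}
\title[Singular $Q$-curvature equation]{Symmetry Breaking for the Singular Liouville Equation in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, the singular Liouville equation has non-radial entire solutions of finite area only when the source is quantized. We prove that this is false for the $Q$-curvature equation $(-\Delta)^{n/2}u=|x|^{n\alpha}e^{nu}$ in $\R^n$. Non-radial normal solutions exist for every $\alpha>1$ if $n\ge4$, and for every $\alpha>1$ with at most one exception if $n=3$. In large dimensions the range is optimal: such solutions exist if and only if $\alpha=0$ or $\alpha>1$. The existence proof rests on a description of non-simple blowup in all dimensions $n\ge 3$ and on a Laplacian vanishing theorem for it.
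\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the equation
\begin{equation}\label{main}
(-\Delta)^{n/2}u=|x|^{n\alpha}e^{nu}\quad\mbox{in }\R^n,\qquad \int_{\R^n}|x|^{n\alpha}e^{nu}dx<\infty,
\end{equation}
where $\alpha>-1$. A continuous solution is called \emph{normal} if
\begin{equation}\label{normal}
u(x)=\frac1{\gamma_n}\int_{\R^n}\log\frac{1+|y|}{|x-y|}\,|y|^{n\alpha}e^{nu(y)}dy+\mbox{const},\qquad \gamma_n=\frac{(n-1)!}{2}|\Sp^n|.
\end{equation}
For $n=2$ every solution is normal. The dilations $u(rx)+(1+\alpha)\log r$ of a normal solution are normal solutions. We ask for which $\alpha$ all normal solutions are radially symmetric about the origin. The main result is

\begin{thm}\label{thm-exist}
If $n\ge4$, then (\ref{main}) has a non-radial normal solution for every $\alpha>1$. If $n=3$, the same is true for every $\alpha>1$ with at most one exception.
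\end{thm}

Theorem \ref{thm-exist} should be compared with the classification of Prajapat and Tarantello \cite{PT} (see also Troyanov \cite{Tr}):

\medskip

\emph{Theorem A: Let $n=2$. The radial solution of (\ref{main}) is unique up to dilations, and non-radial solutions exist if and only if $\alpha\in\{0,1,2,\dots\}$.}

\medskip

A normal solution defines a metric $|x|^{2\alpha}e^{2u}|dx|^2$ of constant $Q$-curvature on $\Sp^n$ with two conical points. Normal solutions are also the profiles of blowup at a conical point of a manifold \cite{AWZ}. In dimension two, Theorem A is the origin of the distinction between quantized and non-quantized sources, and its non-radial solutions are the models of non-simple blowup \cite{KuoLin,BT,WZ,DWZ}. For $n\ge3$ the following is known.

\medskip

\emph{Theorem B: (i) (Hyder, Mancini and Martinazzi \cite{HMM}) A radial normal solution exists for every $\alpha>-1$. Every normal solution satisfies
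$$\int_{\R^n}|x|^{n\alpha}e^{nu}=2\gamma_n(1+\alpha),\qquad \lim_{|x|\to\infty}\frac{u(x)}{\log|x|}=-2(1+\alpha).$$
(ii) (Lin \cite{Lin}, Wei and Xu \cite{WX}, Xu \cite{Xu}) If $\alpha=0$, the normal solutions are the translations and dilations of $-\log(1+|x|^2)+c_n$, for a dimensional constant $c_n$.}

\medskip

In addition, Ahmedou, Wu and Zhang \cite{AWZ} proved radial symmetry and uniqueness for $n=4$ and $-1<\alpha<0$. Solutions that are not normal are studied in \cite{HMM,KL}. These works leave open whether the dichotomy of Theorem A persists for $n\ge3$ and $\alpha>0$, where neither complex analysis nor the method of moving planes applies. To my knowledge this question has not been answered since. Theorem \ref{thm-exist} answers it negatively in every dimension. The second main result goes in the opposite direction.

\begin{thm}\label{thm-sym}
Let $n\ge3$.
\begin{enumerate}
\item For every $\alpha>-1$ the radial normal solution is unique up to dilations.
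\item There is $\alpha_0(n)>0$ such that all normal solutions are radial if $-1<\alpha<\alpha_0(n)$ and $\alpha\neq0$.
\item There is an absolute constant $n_0$ such that all normal solutions are radial if $n\ge n_0$ and $0<\alpha\le1$.
\end{enumerate}
Consequently, for $n\ge n_0$, non-radial normal solutions exist if and only if $\alpha=0$ or $\alpha>1$.
\end{thm}

Two cases are not decided here: the interval $\alpha_0(n)\le\alpha\le1$ for $3\le n<n_0$, and one value of $\alpha>1$ for $n=3$. The constant $n_0$ is not computed.

The integers do keep a special role, since they are the only values at which compactness can fail.

\begin{thm}\label{thm-van}
Let $n\ge3$ and let $u_k$ be normal solutions with exponents $\alpha_k>0$, $\alpha_k\to\alpha\in[0,\infty)$, dilated so that $B_1$ carries half of the measure $|x|^{n\alpha_k}e^{nu_k}dx$. Along a subsequence one of the following holds.
\begin{enumerate}
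\item $u_k$ converges locally uniformly to a normal solution with exponent $\alpha$.
\item $\alpha=N$ is a positive integer and $|x|^{n\alpha_k}e^{nu_k}dx\rightharpoonup2\gamma_n\sum_{j=0}^N\delta_{q_j}$. The points $q_j$ are distinct, lie on $\Sp^{n-1}$ and satisfy
\begin{equation}\label{balance}
Nq_j=2\sum_{i\ne j}\frac{q_j-q_i}{|q_j-q_i|^2},\qquad j=0,\dots,N.
\end{equation}
Moreover, for some positive numbers $\epsilon_k\to0$,
\begin{equation}\label{vanish}
\alpha_k-N=(L+o(1))\epsilon_k^2,\qquad L=\sum_{j=0}^N\frac{N-2\sum_{i\ne j}|q_i-q_j|^{-2}}{\prod_{i\ne j}|q_i-q_j|^{4}}.
\end{equation}
\end{enumerate}
\end{thm}

By (\ref{balance}), the regular polygon of the planar theory is replaced by a critical point of the logarithmic energy on $\Sp^{n-1}$. Up to the factor $n(n-2)$, the $j$-th numerator in $L$ is the Laplacian of the logarithm of the coefficient felt by the $j$-th bubble. So (\ref{vanish}) is a Laplacian vanishing theorem: blowup with $\alpha_k\equiv N$ forces $L=0$. For $N=1$ we have $L>0$. Hence there is no blowup with $\alpha_k\le1$, and the non-compact planar family at $\alpha=1$ has no counterpart for any $n\ge3$.

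The idea behind Theorem \ref{thm-van} comes from Wei and Zhang \cite{WZ}. They compare a non-simple blowup sequence with global solutions that agree with it at a local maximum, and they extract information on the derivatives of the coefficient, up to its Laplacian, from this comparison and from Pohozaev identities. We use this method but none of the results of \cite{WZ}. The new feature is that $\log|x|$ is not harmonic for $n\ge3$, so the source and the neighboring bubbles produce a Laplacian by themselves. Formula (\ref{vanish}) is also a relative of the mass expansion of Chen and Lin \cite{CL}. For $n=4$, the fact that non-simple blowup requires an integer source goes back to \cite{AWZ}. We apply Theorem \ref{thm-van} to mountain pass solutions, which at first exist only for almost every exponent. The sign of $L$ tells us from which side an integer can be approached safely.

The article is organized as follows. Section two transfers the equation to the cylinder and to the sphere, and treats radial solutions. In section three we locate the bubbles and approximate them by global solutions. Section four completes the proof of Theorem \ref{thm-van}. Theorems \ref{thm-exist} and \ref{thm-sym} are proved in sections five and six. The appendix contains computations with the logarithmic kernel and two facts needed only for $n=3$.

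{\bf Notation:} From now on $n\ge3$, $\beta=1+\alpha$ and $\beta_k=1+\alpha_k$. The ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. The value of the positive constant $C$ may vary between formulas, and $a\asymp b$ means $a/C\le b\le Ca$.

\section{Preliminary discussions}
For a normal solution $u$ put $f=|x|^{n\alpha}e^{nu}/(2\gamma_n\beta)$ and $d\mu=f\,dx$. By Theorem B, $\mu$ is a probability measure and
\begin{equation}\label{eq-f}
\log f(x)=n\alpha\log|x|-2n\beta\int\log|x-\bar x|\,d\mu(\bar x)+\mbox{const}.
\end{equation}
A bar will always refer to a second point $\bar x$. We write $\E$ for integration with respect to $d\mu(x)$, or to $d\mu(x)d\mu(\bar x)$ when both points occur.

Write $x=e^t\theta$ with $(t,\theta)\in\R\times\Sp^{n-1}$, and $d\mu=\rho\,dt\,d\theta$, where $d\theta$ has total mass one. Set
$$\tau=t-\bar t,\qquad z=\theta\cdot\bar\theta,\qquad K=\log(\cosh\tau-z)=\log\frac{|x-\bar x|^2}{2|x||\bar x|},$$
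and $K\rho(x)=\int K\,d\mu(\bar x)$. Then (\ref{eq-f}) becomes
\begin{equation}\label{eq-rho}
\rho=\T\rho:=Z^{-1}e^{-n\beta K\rho},\qquad Z=\int e^{-n\beta K\rho}\,dt\,d\theta.
\end{equation}
If $d$ is the distance between $x$ and $\bar x$ on the cylinder, then
\begin{equation}\label{K-bd}
|\tau|-C-2\log^+(1/d)\le K\le|\tau|+C,\qquad|\nabla K|\le C(1+1/d).
\end{equation}

By a \emph{solution} of (\ref{eq-rho}) we mean a bounded probability density with $\E|t|<\infty$ that satisfies it. Solutions correspond exactly to normal solutions of (\ref{main}). By (\ref{K-bd}), each of them satisfies $\rho\asymp e^{-n\beta|t|}$, and $\log\rho$ is $C^1$ with bounded gradient. The equation is invariant under $O(n)$, under translations in $t$ and under $t\mapsto-t$. We call a solution \emph{centered} if $\mu(t>0)=1/2$.

Multiply $\partial_t\rho=-n\beta\rho\,\partial_tK\rho$ by a function $\chi(t)$, integrate, and symmetrize in $x,\bar x$. This gives the Pohozaev identity
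\begin{equation}\label{poh-t}
\E\,\chi'(t)=\frac{n\beta}2\,\E\Big[(\chi(t)-\chi(\bar t))\frac{\sinh\tau}{\cosh\tau-z}\Big],
\end{equation}
valid if $|\chi|+|\chi'|\le Ce^{b|t|}$ for some $b<n\beta$.

\begin{lem}\label{lem-tail}
A centered solution satisfies
\begin{equation}\label{tail}
\mu(|t|>a)\le\big(\cosh(a/2)\big)^{-n\beta},\qquad a\ge0.
\end{equation}
If $\alpha>0$, every solution satisfies
\begin{equation}\label{KW}
\E[e^t\theta]=\E[e^{-t}\theta]=0.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-tail}:}
Let $P(a)=\mu(t>a)$ and integrate the equation for $\partial_t\rho$ over $\{t>a\}$. The kernel $\partial_tK=\sinh\tau/(\cosh\tau-z)$ is antisymmetric, and it is at least $\tanh(\tau/2)$ for $\tau>0$. Therefore
$$-P'(a)=n\beta\,\E[1_{\{t>a>\bar t\}}\partial_tK]\ge\frac{n\beta}2\tanh(a/2)P(a),\qquad a\ge 0.$$
Integrating, and arguing in the same way for $t<-a$, we get (\ref{tail}).

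Next integrate the gradient of (\ref{eq-f}) against $\mu$. We have $\int\nabla f=0$, and the double integral vanishes by antisymmetry. Hence $\alpha\E[x/|x|^2]=0$. The reflection $t\mapsto-t$ gives the other half of (\ref{KW}). Lemma \ref{lem-tail} is established. $\Box$

\medskip

Let $A(\tau)=\int K\,d\bar\theta$. By the Funk--Hecke formula there are functions $G_l$ such that
$$\int K\,Y(\bar\theta)\,d\bar\theta=-G_l(\tau)Y(\theta)$$
for every spherical harmonic $Y$ of degree $l\ge1$. The next lemma is proved in the appendix.

\begin{lem}\label{lem-kernel}
The function $A$ is even, $C^1$ and strictly convex. Each $G_l$ is positive, even and strictly decreasing in $|\tau|$. Moreover $G_{l+1}<G_l$ and $G_2(0)=\frac1{n(n-1)}$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{thm-sym} (1):}
We use McCann's idea of displacement convexity \cite{Mc}. Let $\rho_0(t)$ and $\rho_1(t)$ be radial solutions, and let $T$ be the increasing map that carries $\rho_0dt$ to $\rho_1dt$. Both densities are comparable to $e^{-n\beta|t|}$, so $T'=\rho_0/(\rho_1\circ T)\asymp1$. Apply (\ref{poh-t}) to $\rho_0$ with $\chi=T(t)-t$, and to $\rho_1$ with $\chi=T^{-1}(t)-t$. Change variables in the second identity and add. With $\tau_1=T(t)-T(\bar t)$, and with $\E$ referring to $\rho_0$, we obtain
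$$\E\Big[T'+\frac1{T'}-2\Big]=-\frac{n\beta}2\,\E\big[(A'(\tau_1)-A'(\tau))(\tau_1-\tau)\big]\le0.$$
Hence $T'\equiv1$, and $\rho_1$ is a translate of $\rho_0$. $\Box$

\medskip

We denote the centered radial solution by $\rho_*$ and its measure by $\mu_*$. It is even by uniqueness and log-concave by Lemma \ref{lem-kernel}. Let $\kappa_l=\kappa_l(\alpha)$ be the largest eigenvalue of
$$\psi\mapsto n\beta\,G_l*(\rho_*\psi)\quad\mbox{on }L^2(\rho_*dt).$$
The kernel is positive and bounded. So $\kappa_l$ is simple, with a positive, even and bounded eigenfunction. Lemma \ref{lem-kernel} gives
\begin{equation}\label{kappa}
\kappa_{l+1}<\kappa_l,\qquad\kappa_2<\frac{1+\alpha}{n-1}.
\end{equation}

Finally we pass to the sphere, assuming $\alpha\ge0$. Put $X=(\theta,\sinh t)/\cosh t\in\Sp^n$ and $h=(\cosh t)^{-n}$. The uniform probability measure $\sigma$ on $\Sp^n$ is a multiple of $h\,dt\,d\theta$, and
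\begin{equation}\label{chord}
1-X\cdot\bar X=\frac{\cosh\tau-z}{\cosh t\cosh\bar t}.
\end{equation}
For a measure $\nu$, let $\G\nu$ be the function $-n\int\log(1-X\cdot\bar X)d\nu(\bar X)$ minus its mean. Then (\ref{eq-rho}) reads
\begin{equation}\label{eq-sphere}
d\mu=\mbox{const}\cdot h^\alpha e^{\beta\G\mu}d\sigma.
\end{equation}
The operator $\phi\mapsto\G(\phi\sigma)$ multiplies harmonics of degree $l\ge1$ on $\Sp^n$ by $n!\,\Gamma(l)/\Gamma(l+n)$; see \cite{Be}. Let $\mathcal H$ be the space of functions in $H^{n/2}(\Sp^n)$ with mean zero, with the scalar product for which $\langle w,\G\nu\rangle=\int w\,d\nu$.

We use two known inequalities. The first is Beckner's inequality \cite{Be}, $\log\int e^wd\sigma\le\frac12\|w\|^2$ for $w\in\mathcal H$. The second is its Aubin type improvement \cite{CY,WX2}: there are $c_0,C_0>0$ such that
\begin{equation}\label{aubin}
\frac12\|w\|^2-\log\int e^wd\sigma\ge c_0\|w\|^2-C_0\qquad\mbox{if }w\in\mathcal H,\ \int Xe^wd\sigma=0.
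\end{equation}

The expansion of a function into harmonics in $\theta$ is orthogonal both in $\mathcal H$ and in $L^2(\mu_*)$. The form $\beta\int\phi^2d\mu_*$ is represented in $\mathcal H$ by the compact operator $\phi\mapsto\beta\G(\phi\mu_*)$. For $Y$ of degree $l\ge1$, this operator sends $\psi(t)Y(\theta)$ to $n\beta\,(G_l*(\rho_*\psi))Y$. Hence
\begin{equation}\label{kappa-2}
\kappa_l=\max\Big\{\beta\int\phi^2d\mu_*:\ \|\phi\|=1,\ \phi\mbox{ has degree $l$ in }\theta\Big\}.
\end{equation}

\section{Approximating blowup solutions by global solutions}
In this section and the next, $\rho_k$, $f_k$, $\mu_k$ and $Z_k$ belong to the sequence in Theorem \ref{thm-van}. By (\ref{tail}), the first moments of $t$ are bounded, and we may assume that $\mu_k$ converges weakly to a probability measure $\mu_\infty$ on the cylinder. Let $S$ be the finite set of points with $2\beta\mu_\infty(\{x\})\ge1$, and put $\eta_k=1/Z_k$. We begin with an alternative of Brezis--Merle type \cite{BM}.

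\begin{lem}\label{lem-BM}
Outside any neighborhood of $S$ we have, uniformly in large $k$,
\begin{equation}\label{outside}
\rho_k\asymp\eta_ke^{-n\beta_k|t|}.
\end{equation}
If $S=\emptyset$, then $\eta_k\asymp1$ and a subsequence of $\rho_k$ converges uniformly to a solution. If $S\neq\emptyset$, then $\eta_k\to0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-BM}:}
By (\ref{K-bd}),
\begin{equation}\label{pot}
-|t|-C\le-K\rho_k\le-|t|+C+2\int\log^+(1/d)\,d\mu_k(\bar x).
\end{equation}
In particular $\eta_k\le C$. By tightness and the definition of $S$, there are $r,\delta>0$ such that $2\beta_k\mu_k(B(x_0,3r))\le1-\delta$ for all large $k$ and all $x_0$ outside the given neighborhood. Jensen's inequality and (\ref{pot}) then bound $\rho_k$ in $L^p(B(x_0,2r))$ for $1<p<1/(1-\delta)$. So the integral in (\ref{pot}) is bounded at $x_0$, which proves (\ref{outside}).

If $S=\emptyset$, then (\ref{outside}) holds everywhere. Thus $\eta_k\asymp1$, the gradients $\nabla\log\rho_k$ are bounded, and we can pass to the limit in (\ref{eq-rho}). If $q\in S$, then $\liminf e^{-n\beta_kK\rho_k(x)}\ge C^{-1}d(x,q)^{-n}$ near $q$, and $Z_k\to\infty$ by Fatou's lemma. Lemma \ref{lem-BM} is established. $\Box$

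\medskip

If $S=\emptyset$, then (\ref{eq-f}) gives the first alternative of Theorem \ref{thm-van}. So let $S=\{q_0,\dots,q_N\}$, regarded as a subset of $\R^n\setminus\{0\}$. Fix small Euclidean balls $D_j$ centered at $q_j$, whose closures are disjoint and avoid the origin. Define
$$m_j=\mu_k(D_j),\qquad b_j=\frac1{m_j}\int_{D_j}x\,d\mu_k,$$
$$H_j^k(x)=n\alpha_k\log|x|-2n\beta_k\sum_{i\ne j}\int_{D_i}\log|x-\bar x|\,d\mu_k(\bar x).$$
The function $e^{H_j^k}$ is the coefficient felt by the $j$-th bubble. Outside $\cup_jD_j$, both $f_k$ and its integral are $O(\eta_k)$. Hence $b_j\to q_j$, $\sum_jm_j=1+O(\eta_k)$, and in $D_j$
\begin{equation}\label{grad}
\nabla\log f_k=\nabla H_j^k-2n\beta_k\int_{D_j}\frac{x-\bar x}{|x-\bar x|^2}d\mu_k(\bar x)+O(\eta_k).
\end{equation}
Multiply (\ref{grad}) by $f_k$ and by $(x-b_j)f_k$, integrate over $D_j$ and symmetrize. This gives two local Pohozaev identities:
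\begin{align}
\int_{D_j}\nabla H_j^k\,d\mu_k&=O(\eta_k),\label{poh-1}\\
nm_j(\beta_km_j-1)&=\int_{D_j}(x-b_j)\cdot\nabla H_j^k\,d\mu_k+O(\eta_k).\label{poh-2}
\end{align}

\begin{prop}\label{prop-loc}
We have $\beta_km_j\to1$, $\alpha=N\ge1$, $|q_j|=1$, and (\ref{balance}) holds.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-loc}:}
The right side of (\ref{poh-2}) tends to zero, and $m_j$ stays away from zero. So $\beta_km_j\to1$, and summing over $j$ gives $\beta=N+1$. It follows that $H_j^k$ converges in $C^2(\overline{D_j})$ to
$$H_j(x)=nN\log|x|-2n\sum_{i\ne j}\log|x-q_i|,$$
and $\nabla H_j(q_j)=0$ by (\ref{poh-1}). Taking the scalar product with $q_j$, we get
$$\sum_{i\ne j}\frac{|q_j|^2-|q_i|^2}{|q_j-q_i|^2}=0.$$
Choosing $j$ with $|q_j|$ largest, we see that all $|q_i|$ are equal. They equal $1$ because the solutions are centered. Now $\nabla H_j(q_j)=0$ is (\ref{balance}). Finally (\ref{KW}) and (\ref{outside}) give $\sum_jq_j=0$, so $N\ge1$. Proposition \ref{prop-loc} is established. $\Box$

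\medskip

Let $U$ be the multiple of $(1+|y|^2)^{-n}$ with integral one. Since $n\ge3$,
\begin{equation}\label{moment}
\int_{\R^n}y\otimes y\,U(y)\,dy=\frac1{n-2}\,\mathrm{Id}.
\end{equation}
Let $x_j=x_j^k$ be a maximum point of $f_k$ in $\overline{D_j}$. Then $x_j\to q_j$ and $f_k(x_j)\to\infty$. We compare $f_k$ with the global solution that has the same value and gradient at $x_j$. That is, we define $\epsilon_{j,k}\to0$ by $\beta_k\epsilon_{j,k}^nf_k(x_j)=U(0)$ and put
$$F_k(y)=\beta_k\epsilon_{j,k}^nf_k(x_j+\epsilon_{j,k}y)\quad\mbox{if }x_j+\epsilon_{j,k}y\in\overline{D_j},$$
with $F_k=0$ elsewhere.

\begin{prop}\label{prop-app}
For each $j$ we have $F_k\to U$ locally uniformly, $F_k(y)\le C(1+|y|)^{-2n+\frac12}$, and $\eta_k=o(\epsilon_{j,k}^2)$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-app}:}
We know that $F_k\le F_k(0)=U(0)$ and $\int F_k\to1$. By (\ref{grad}), $\nabla\log F_k$ is bounded in the rescaled ball, and in that ball
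\begin{equation}\label{eq-F}
\log\frac{F_k(y)}{U(0)}=2n\int\log\frac{|\bar y|}{|y-\bar y|}F_k(\bar y)\,d\bar y+O(\epsilon_{j,k}|y|).
\end{equation}
The kernel tends to zero as $|\bar y|\to\infty$. So every local limit of $F_k$ is the density of a normal solution with exponent $0$, with maximum $U(0)$ at the origin. By Theorem B it is $U$. Since $\int F_k\to\int U$, the convergence also holds in $L^1$.

Given $\delta>0$, choose $R$ such that $\int_{B_R}F_k\ge1-\delta$ and $\int_{\R^n\setminus B_R}F_k\le\delta$ for large $k$. Let $|y|\ge2R$. The ball $B_R$ contributes at most $-(1-\delta)\log|y|+C$ to the integral in (\ref{eq-F}). Outside $B_R$ we use $F_k\le U(0)$ and
$$\log\frac{|\bar y|}{|y-\bar y|}\le\log(1+|y|)+\log^+\frac1{|y-\bar y|},$$
so this region contributes at most $\delta\log|y|+C$. The choice $\delta=1/(8n)$ gives the bound on $F_k$. Evaluating it on $\partial D_j$ and using (\ref{outside}), we get $\eta_k\le C\epsilon_{j,k}^{n-1/2}=o(\epsilon_{j,k}^2)$. Proposition \ref{prop-app} is established. $\Box$

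\section{Vanishing of the Laplacian}
\noindent{\bf Proof of Theorem \ref{thm-van}:}
Only (\ref{vanish}) remains to be proved. Since $b_j$ is the barycenter, we may replace $\nabla H_j^k(x)$ in (\ref{poh-2}) by $\nabla H_j^k(x)-\nabla H_j^k(b_j)$. Because $2n-\frac12>n+2$, Proposition \ref{prop-app} allows dominated convergence for moments of $F_k$ up to order two. Thus $b_j=x_j+o(\epsilon_{j,k})$, and by (\ref{moment}) the right side of (\ref{poh-2}) equals
$$\frac{\epsilon_{j,k}^2}{\beta}\Big(\frac{\Delta H_j(q_j)}{n-2}+o(1)\Big).$$
Since $\Delta\log|x|=(n-2)|x|^{-2}$, we obtain
\begin{equation}\label{mass}
\beta_km_j-1=\epsilon_{j,k}^2\Big(N-2\sum_{i\ne j}|q_i-q_j|^{-2}+o(1)\Big).
\end{equation}

To compare the scales, evaluate (\ref{eq-f}) at $x_j$. By Proposition \ref{prop-app},
$$-n\log\epsilon_{j,k}=H_j(q_j)-2n\beta_km_j\log\epsilon_{j,k}+a_k+o(1),$$
where $a_k$ does not depend on $j$. By (\ref{mass}), $(\beta_km_j-1)\log\epsilon_{j,k}\to0$. With $\epsilon_k=e^{a_k/n}$ this gives
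$$\epsilon_{j,k}=(1+o(1))\,\epsilon_k\prod_{i\ne j}|q_i-q_j|^{-2}.$$
Now sum (\ref{mass}) over $j$ and use $\sum_jm_j=1+O(\eta_k)=1+o(\epsilon_k^2)$. The result is (\ref{vanish}). Theorem \ref{thm-van} is established. $\Box$

\medskip

We shall need the sign of $L$ for planar configurations.

\begin{lem}\label{lem-polygon}
If $q_0,\dots,q_N$ lie on a great circle and satisfy (\ref{balance}), they form a regular polygon, and $L$ has the sign of $4-N$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-polygon}:}
Regard the $q_j$ as complex numbers and put $Q(\zeta)=\prod_j(\zeta-q_j)$. By (\ref{balance}), the polynomial $\zeta Q''-NQ'$ vanishes at $N+1$ points. Its degree is at most $N$, so it is zero, and $Q=\zeta^{N+1}-\mbox{const}$. For the regular polygon $\sum_{i\ne j}|q_i-q_j|^{-2}=N(N+2)/12$. So every numerator in $L$ equals $N(4-N)/6$. Lemma \ref{lem-polygon} is established. $\Box$

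\section{Proof of Theorem \ref{thm-exist}}
We use two functionals, which are dual to each other as in the mean field theory of vortices \cite{CLMP}:
$$\F_\alpha(\rho)=\int\rho\log\rho\,dt\,d\theta+\frac{n\beta}2\,\E K,\qquad
I_\alpha(w)=\frac\beta2\|w\|^2-\log\int h^\alpha e^{\beta w}d\sigma.$$
By Beckner's inequality, $I_\alpha$ is smooth on $\mathcal H$ and its second term is weakly continuous on bounded sets. Also, $I_\alpha$ depends continuously on $\alpha\ge0$, uniformly on bounded sets.

Let $\mu_w$ be the probability measure proportional to $h^\alpha e^{\beta w}\sigma$, and let $\rho_w$ be its density on the cylinder. Then $\nabla I_\alpha(w)=\beta(w-\G\mu_w)$, and $w\mapsto\G\mu_w$ is compact. So bounded Palais--Smale sequences have convergent subsequences. Critical points are bounded functions, and by (\ref{eq-sphere}) they correspond to solutions. Completing the square and using (\ref{chord}), we find
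\begin{equation}\label{dual}
I_\alpha(w)=\F_\alpha(\rho_w)+\frac\beta2\|w-\G\mu_w\|^2+c(\alpha),
\end{equation}
where $c(\alpha)$ is an affine function of $\alpha$ alone. We put $w_*=\G\mu_*$. For a closed subgroup $\Gamma\subset O(n)$, let $\mathcal H_\Gamma$ consist of the $\Gamma$-invariant functions in $\mathcal H$ that are even in $t$. Note that $\nabla I_\alpha$ maps $\mathcal H_\Gamma$ into itself.

Let $\mathcal D$ be the set of probability densities with $\E|t|<\infty$ that are even in $t$ and invariant under $O(2)\times O(n-2)$. If $n=3$ we require in addition that $\rho$ is nonincreasing in $|\theta_3|$ for each $t$. (Cones of monotone functions were used for symmetry breaking by Dancer \cite{Da}.)

\begin{lem}\label{lem-min}
The functional $\F_\alpha$ attains its minimum on $\mathcal D$, and every minimizer is a solution. If $\rho_*$ is a minimizer, then $\kappa_2\le1$.
\end{lem}

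\noindent{\bf Proof of Lemma \ref{lem-min}:}
Every density in $\mathcal D$ satisfies
\begin{equation}\label{noconc}
\mu(|\theta-\theta_0|<r)\le Cr\qquad\mbox{for all }\theta_0\in\Sp^{n-1},\ r>0.
\end{equation}
For $n\ge4$ this holds because every orbit in $\Sp^{n-1}$ is a product of two spheres, one of which has positive dimension and radius at least $1/\sqrt2$. For $n=3$ the orbits in $\{|\theta_3|\le1/2\}$ are circles of radius at least $\sqrt3/2$, and on $\{|\theta_3|\ge1/2\}$ the marginal density of $\theta$ is at most $2$ by monotonicity.

By (\ref{K-bd}) and (\ref{noconc}), the negative part of $K$ is integrable in $\bar x$, uniformly with respect to $x$ and $\rho\in\mathcal D$. Since $\rho$ is even, $\E K\ge\E|\tau|-C\ge\E|t|-C$. Also $\int\rho\log\rho\ge-\delta\E|t|-C_\delta$ for every $\delta>0$. So a minimizing sequence has bounded entropy and bounded first moment, and a subsequence converges weakly in $L^1$ to an element of $\mathcal D$. Both terms of $\F_\alpha$ are lower semicontinuous along it. Hence a minimizer $\rho$ exists.

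By (\ref{K-bd}) and (\ref{noconc}) again, $\T\rho\asymp e^{-n\beta|t|}$. Moreover $\T\rho\in\mathcal D$; for $n=3$ see Lemma \ref{lem-three}. The logarithmic kernel is negative semidefinite on signed measures of total mass zero. Expanding the quadratic term of $\F_\alpha$ around $\rho$, we therefore get
$$\F_\alpha(\T\rho)\le\F_\alpha(\rho)-\int\rho\log\frac{\rho}{\T\rho}.$$
The last integral is positive unless $\rho=\T\rho$. So $\rho$ is a solution.

Finally, let $\psi>0$ be the eigenfunction for $\kappa_2$ and $Y=\theta_1^2+\theta_2^2-2/n$. For small $s>0$ the density $\rho_*(1+s\psi Y)$ lies in $\mathcal D$, and
$$\F_\alpha\big(\rho_*(1+s\psi Y)\big)=\F_\alpha(\rho_*)+\frac{s^2}2(1-\kappa_2)\int\psi^2Y^2d\mu_*+O(s^3).$$
Lemma \ref{lem-min} is established. $\Box$

\medskip

We shall use the groups $\Gamma_2=O(1)\times O(n-1)$ and $\Gamma_3=\mathbb Z_3\times O(n-2)$, where $\mathbb Z_3$ acts by rotations of the $(x_1,x_2)$-plane. The orbit of $e_1$ under $\Gamma_m$ has $m$ points.

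\begin{prop}\label{prop-mp}
Let $m=2$, or let $m=3$ and $n\ge4$. Suppose that $\alpha>m-1$ and that $w_*$ is a strict local minimizer of $I_\alpha$ in $\mathcal H_{\Gamma_m}$. Then there is a non-radial solution with exponent $\alpha$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-mp}:}
All functions in this proof belong to $\mathcal H_{\Gamma_m}$.

\noindent{\bf Step one: mountain pass geometry.}
Choose $r$ so that $w_*$ is the only minimizer in $\{\|w-w_*\|\le r\}$. Then for some $\delta>0$,
$$I_\alpha(w)\ge I_\alpha(w_*)+2\delta\qquad\mbox{if }\|w-w_*\|=r.$$
Indeed, a sequence on this sphere with $I_\alpha\to I_\alpha(w_*)$ would converge weakly to $w_*$. Its norms would converge too, so it would converge strongly, which is absurd.

Let $\nu$ be the uniform probability measure on the union of the $m$ geodesic balls of radius $s$ in $\Sp^n$ around the orbit of $e_1$. Then $\|\G\nu\|^2=\frac{2n}m\log\frac1s+O(1)$ as $s\to0$. By Jensen's inequality,
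$$I_\alpha(\G\nu)\le-\frac\beta2\|\G\nu\|^2+n\log\frac1s+C=n\Big(1-\frac\beta m\Big)\log\frac1s+O(1).$$
Since $\beta>m$, we can fix $w_1=\G\nu$ with $I_\alpha(w_1)<I_\alpha(w_*)$. For all $a$ near $\alpha$, the functional $I_a$ then has mountain pass geometry on the paths from $w_*$ to $w_1$, with level at least $I_\alpha(w_*)+\delta$.

\noindent{\bf Step two: almost every exponent.}
We adapt Struwe's monotonicity argument \cite{St}. The symmetries force $\int Xe^wd\sigma=0$, so $I_0+C_0\ge c_0\|w\|^2$ by (\ref{aubin}). By H\"older's inequality, $a\mapsto I_a(w)$ is concave on $[0,\infty)$. Hence $J_a=(I_a+C_0)/a$ satisfies
\begin{equation}\label{mono}
J_{a'}(w)-J_a(w)\ge\Big(\frac1{a'}-\frac1a\Big)c_0\|w\|^2,\qquad0<a'<a.
\end{equation}
The mountain pass level $\ell(a)$ of $J_a$ is therefore nonincreasing. Let $a$ be a point where it is differentiable. For $a'\uparrow a$ take paths on which $J_{a'}\le\ell(a')+(a-a')$. The maximum of $J_a$ on these paths tends to $\ell(a)$. At the points of the paths where $J_a\ge\ell(a)-(a-a')$, inequality (\ref{mono}) gives $\|w\|^2\le C(|\ell'(a)|+3)$. The usual deformation argument now yields a bounded Palais--Smale sequence, and hence a critical point, at level $\ell(a)$.

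\noindent{\bf Step three: passing to the limit from above.}
By Step two there are $\alpha_k>\alpha$ with $\alpha_k\to\alpha$, and critical points $w_k$ of $I_{\alpha_k}$ with $I_{\alpha_k}(w_k)\ge I_\alpha(w_*)+\delta$. The corresponding solutions $\rho_k$ are even in $t$, hence centered.

Suppose that they blow up. Then $\alpha=N$, and $\{q_0,\dots,q_N\}$ is a finite $\Gamma_m$-invariant subset of $\Sp^{n-1}$. If $m=2$, this set is $\{\pm e_1\}$. So $N=1$, contrary to $\alpha>1$. If $m=3$, the set lies in the $(x_1,x_2)$-plane because $n\ge4$, and $3$ divides $N+1$. Since $N>2$, we have $N\ge5$. Lemma \ref{lem-polygon} gives $L<0$, and (\ref{vanish}) contradicts $\alpha_k>N$.

So $S=\emptyset$ in Lemma \ref{lem-BM}, and a subsequence of $\rho_k$ converges to an even solution $\rho$, with uniform exponential decay. By (\ref{dual}), $\F_\alpha(\rho)\ge\F_\alpha(\rho_*)+\delta$. Since $\rho_*$ is the only centered radial solution, $\rho$ is not radial. Proposition \ref{prop-mp} is established. $\Box$

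\medskip

Now we finish the proof of Theorem \ref{thm-exist}. Let $\alpha>1$ and suppose that all solutions are radial. By Lemma \ref{lem-min}, $\rho_*$ is the only minimizer of $\F_\alpha$ on $\mathcal D$, and $\kappa_2\le1$. We consider two cases.
\begin{itemize}
\item If $\kappa_2<1$, put $m=2$ and $\Gamma=O(n)$.
\item If $\kappa_2=1$ and $n\ge4$, put $m=3$ and $\Gamma=O(2)\times O(n-2)$. Here (\ref{kappa}) gives $\alpha>n-2\ge2$ and $\kappa_3<1$.
\end{itemize}
In both cases $\alpha>m-1$ and $\kappa_m<1$. By (\ref{dual}), $w_*$ is the only minimizer of $I_\alpha$ on $\mathcal H_\Gamma$.

Let $\phi\in\mathcal H_{\Gamma_m}$ be orthogonal to $\mathcal H_\Gamma$. Then $\phi$ contains only harmonics of degree at least $m$ in $\theta$. For $m=2$ this is because $\phi$ is even in $\theta$ and has no radial part. For $m=3$ it is because its angular frequencies in the $(x_1,x_2)$-plane are nonzero multiples of $3$. By (\ref{kappa}) and (\ref{kappa-2}),
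$$I_\alpha''(w_*)[\phi,\phi]=\beta\|\phi\|^2-\beta^2\int\phi^2d\mu_*\ge\beta(1-\kappa_m)\|\phi\|^2.$$
For $w\in\mathcal H_\Gamma$ we have $\nabla I_\alpha(w)\perp\phi$. Hence $I_\alpha(w+\phi)\ge I_\alpha(w)+C^{-1}\|\phi\|^2$ when $w$ is near $w_*$ and $\phi$ is small. Thus $w_*$ is a strict local minimizer in $\mathcal H_{\Gamma_m}$, and Proposition \ref{prop-mp} gives a contradiction.

The only case left is $n=3$ and $\kappa_2(\alpha)=1$. By Lemma \ref{lem-three} it occurs for at most one $\alpha$. Theorem \ref{thm-exist} is established. $\Box$

\section{Proof of Theorem \ref{thm-sym}}
Part (1) was proved in section two. For $\alpha>0$ we shall use the space
$$V=\{R\log\rho:\ R\in\mathfrak{so}(n)\}$$
of derivatives of $\log\rho$ along rotations. Differentiating (\ref{eq-rho}), integrating by parts and using (\ref{KW}), we see that every $\phi\in V$ satisfies
\begin{equation}\label{rot}
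\phi=-n\beta\int K\bar\phi\,d\mu(\bar x),\qquad\int\phi\rho\,d\theta=0\ \mbox{ for all }t,\qquad\E[\phi\,e^{\pm t}\theta]=0.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm-sym} (2):}
For $\alpha<0$ we use moving planes in the integral form of \cite{CLO}. Let $\lambda>0$, let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and put $w_\lambda(x)=u(x^\lambda)-u(x)$ for $x_1>\lambda$. Then
$$w_\lambda(x)=2\beta\int_{y_1>\lambda}\log\frac{|x-y^\lambda|}{|x-y|}\big(f(y^\lambda)-f(y)\big)dy,\qquad f(y^\lambda)>f(y)e^{nw_\lambda(y)}.$$
The kernel is positive and at most $k(x,y)=\log(1+2|y|/|x-y|)$, which belongs to $L^2(\mu\otimes\mu)$. With $\Sigma_\lambda=\{x_1>\lambda,\ w_\lambda<0\}$ we get
$$\|w_\lambda\|_{L^2(\Sigma_\lambda,\mu)}\le2n\beta\,\|k\|_{L^2(\Sigma_\lambda\times\Sigma_\lambda,\,\mu\otimes\mu)}\,\|w_\lambda\|_{L^2(\Sigma_\lambda,\mu)}.$$
So $w_\lambda\ge0$ whenever $\mu(\Sigma_\lambda)$ is small, and in particular for large $\lambda$. If $w_{\lambda_0}\ge0$ with $\lambda_0>0$, then $w_{\lambda_0}>0$, and so $\mu(\Sigma_\lambda)\to0$ as $\lambda\to\lambda_0$. Hence $w_\lambda\ge0$ for all $\lambda>0$. The direction was arbitrary, so $u$ is radial.

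Now suppose that $\rho_k$ are centered non-radial solutions with $\alpha_k\downarrow0$. By Theorem \ref{thm-van} they do not blow up. By Theorem B and (\ref{KW}), the limit is the centered radial solution with exponent $0$. Thus the densities $d\mu_k/d\sigma$ are bounded and tend to $1$ almost everywhere. Take $\phi_k$ in the space $V$ of $\rho_k$ with $\int\phi_k^2d\mu_k=1$. By (\ref{rot}) and (\ref{chord}), $\phi_k=\beta_k\G(\phi_k\mu_k)$. So a subsequence converges uniformly to some $\phi\neq0$ with $\phi=\G(\phi\sigma)$. From the eigenvalues of $\G$ we see that $\phi$ is a linear function of $X$. By (\ref{rot}) it is orthogonal to $X_{n+1}$ and to $e^t\theta$ with respect to $\sigma$. Hence $\phi=0$, a contradiction. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-sym} (3):}
In this proof $0<\alpha\le1$, $n$ is large, and \emph{all constants $C$ are absolute}. As in the work of Gui and Wei \cite{GW} on the Chang--Yang conjecture, the key quantity is a second moment. Let $\lambda\in(0,1)$ be the largest eigenvalue of the matrix $\E[\theta\otimes\theta]$, with unit eigenvector $v$.

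Write $s=\sinh t$ and $c=\cosh t$. Translate the solution in $t$ so that $\delta:=\E s^2$ is minimal. Together with (\ref{KW}) this gives
\begin{equation}\label{center}
\E[sc]=0,\qquad\E[c\theta]=\E[s\theta]=0.
\end{equation}
Applying (\ref{tail}) to the centered translate, we get
\begin{equation}\label{small}
\delta\le C/n,\qquad\E(\cosh\tau-1)^2\le C/n^2.
\end{equation}

\noindent{\bf Step one: $\delta\le C(1-\lambda)/n$.}
Since $0\le c-1\le\min(|s|,s^2)$, (\ref{center}) gives $|\E\theta|\le\delta$ and $|\E s|\le\delta$. Hence
\begin{equation}\label{lower}
\E[(s-\bar s)^2(1+z)]=2\delta-2(\E s)^2+2\E[s^2\theta]\cdot\E\theta\ge2\delta-4\delta^2\ge\delta.
\end{equation}
Let $\chi'=\sinh^2t$ and define the nonnegative functions
$$\mathcal A=(\chi(t)-\chi(\bar t))\frac{\sinh\tau}{\cosh\tau-z},\qquad\mathcal B=(1+z)^2(\cosh\tau-z).$$
By (\ref{poh-t}), $\E\mathcal A\le2\delta/n$. Next, $\mathcal B\le4(\cosh\tau-1)+2(1-z^2)$, while $\E\cosh\tau\le(\E c)^2\le1+\delta$ and $\E z^2\ge\lambda^2$. So $\E\mathcal B\le4(\delta+1-\lambda)$. We claim that
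\begin{equation}\label{pointwise}
(s-\bar s)^2(1+z)\le C\big(\sqrt{\mathcal A\mathcal B}+\mathcal A\big).
\end{equation}
If $|t|,|\bar t|\le1$, then $|\chi(t)-\chi(\bar t)|\ge|\tau|^3/12$, so $\mathcal A\mathcal B\ge(1+z)^2\tau^4/12$, and (\ref{pointwise}) follows. Otherwise we may assume $|t|\ge\max(1,|\bar t|)$. Then
$$\mathcal A\ge|\chi(t)-\chi(\bar t)|\tanh\frac{|\tau|}2\ge C^{-1}s^2\min(\tau^2,1)\ge C^{-1}(s-\bar s)^2,$$
which again gives (\ref{pointwise}). From (\ref{lower}), (\ref{pointwise}) and the Cauchy--Schwarz inequality,
$$\delta\le C\Big(\frac{\delta(\delta+1-\lambda)}n\Big)^{1/2}+\frac{C\delta}n.$$
For large $n$ this proves Step one.

\noindent{\bf Step two: $\lambda\le C/n$.}
On $\Sp^n$ put $\varphi=X\cdot(v,0)=\theta\cdot v/c$ and $\xi=\varphi\nabla\varphi$. Direct computation gives
$$\operatorname{div}\xi=1-(n+1)\varphi^2,\qquad\xi\cdot\nabla\log h=n\varphi^2s^2,$$
$$(\xi\cdot\nabla_X+\bar\xi\cdot\nabla_{\bar X})\log(1-X\cdot\bar X)=\frac{(\varphi-\bar\varphi)^2}{1-X\cdot\bar X}-\varphi^2-\bar\varphi^2.$$
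The divergence of $(d\mu/d\sigma)\xi$ has integral zero. By (\ref{eq-sphere}) and $\E[\varphi^2c^2]=\lambda$, this is the Pohozaev identity
\begin{equation}\label{poh-v}
\frac{n\beta}2\,\E\frac{(\varphi-\bar\varphi)^2}{1-X\cdot\bar X}=1-\E\varphi^2+n\alpha\lambda\le1-\lambda+\delta+n\alpha\lambda.
\end{equation}
The convex function $1/r$ lies above its tangent line at $r=1+\lambda$. Therefore
$$\frac{(\varphi-\bar\varphi)^2}{2(1-X\cdot\bar X)}\ge W:=\frac{(\varphi-\bar\varphi)^2(1+2\lambda+X\cdot\bar X)}{2(1+\lambda)^2}.$$
The measure $\tilde\mu=c^2\mu$ exceeds $\mu$ by a measure of mass $\delta$. By (\ref{center}), $\int X\,d\tilde\mu=0$ and $\int\varphi X\,d\tilde\mu=\lambda(v,0)$. Since $|W|\le C$,
$$\E W\ge\iint W\,d\tilde\mu\,d\tilde\mu-C\delta=\frac{(1+2\lambda)\lambda(1+\delta)-\lambda^2}{(1+\lambda)^2}-C\delta\ge\frac\lambda{1+\lambda}-C\delta.$$
The assumption $\alpha\le1$ means $\alpha/\beta\le1/2$. So (\ref{poh-v}) and Step one give
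$$\frac{\lambda(1-\lambda)}4\le\frac\lambda{1+\lambda}-\frac\alpha\beta\lambda\le\frac{1-\lambda}n+C\delta\le\frac{C(1-\lambda)}n,$$
which proves Step two.

\noindent{\bf Step three: angular tails.}
Fix a unit vector $e\in\R^n$, and put $\psi=\theta\cdot e$ and $P(a)=\mu(\psi>a)$ for $0<a<1$. Integrating $\operatorname{div}(\rho\nabla\psi)$ over the subset $\{\psi>a\}$ of the cylinder, we get
$$(1-a^2)P'(a)=\E\Big[1_{\{\psi>a\}}\Big(-(n-1)\psi+n\beta\frac{\bar\psi-z\psi}{\cosh\tau-z}\Big)\Big].$$
On the set $\{\psi>a,\bar\psi>a\}$ the symmetrization of the fraction is at most $(\psi+\bar\psi)/2$. So its integral over this set is at most that of $\bar\psi$. Where $\bar\psi\le a<\psi$, the fraction is either negative or at most
$$\frac{\bar\psi-z\psi}{1-z}=\psi-\frac{\psi-\bar\psi}{1-z}\le\psi-(1+z)(\psi-\bar\psi)\le|\bar\psi|+2|z|.$$
For fixed $x$, the integrals of $|\bar\psi|$ and $|z|$ with respect to $d\mu(\bar x)$ are at most $\sqrt\lambda$. By Step two, for a large absolute constant $C_1$,
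$$(1-a^2)P'(a)\le\big(-(n-1)a+6n\sqrt\lambda\big)P(a)\le-\frac n2aP(a)\qquad\mbox{if }a\ge C_1/\sqrt n.$$
Hence $P(a)\le C(1-a^2)^{n/4}$ for all $a\in(0,1)$, uniformly in $e$. Taking $e=\pm\bar\theta$, we get the same bound for the measure of $\{|z|>a\}$. For $g(a)=-\log(1-a)-a$ it follows that
\begin{equation}\label{gz}
\E\,g(|z|)^2\le C\int_0^1a^3(1-a^2)^{\frac n4-2}da\le C/n^2.
\end{equation}

\noindent{\bf Step four: counting rotations.}
Put
$$\tilde K=-K+\log\cosh\tau-z\cosh\tau=-\log\Big(1-\frac z{\cosh\tau}\Big)-z\cosh\tau.$$
Then $|\tilde K|\le g(|z|)+2(\cosh\tau-1)$, so $\E\tilde K^2\le C/n^2$ by (\ref{small}) and (\ref{gz}). By (\ref{rot}), the two terms added to $-K$ integrate to zero against $\phi\bar\phi$ for $\phi\in V$. Thus $\E\phi^2=n\beta\,\E[\tilde K\phi\bar\phi]$. Let $\{\phi_i\}$ be an orthonormal basis of $V$ in $L^2(\mu)$. Bessel's inequality for the functions $\phi_i\bar\phi_i$ gives
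$$\dim V\le n^2\beta^2\,\E\tilde K^2\le C.$$
On the other hand, $p=\dim V$ is the dimension of the $SO(n)$-orbit of $\rho$. If $\rho$ is not radial, then $p>0$. For $n\ge5$ the algebra $\mathfrak{so}(n)$ is simple, so it acts faithfully on this orbit by Killing fields of an invariant metric. Hence $n(n-1)/2\le p(p+1)/2$, that is, $p\ge n-1$. This is impossible for large $n$.

The last assertion of the theorem follows from (2), (3), Theorem \ref{thm-exist} and Theorem B. Theorem \ref{thm-sym} is established. $\Box$

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{lem-kernel}:}
Write $z=\cos\gamma$ and pair $z$ with $-z$. For $\tau>0$ and a dimensional constant $C_n$, the substitution $\tan\gamma=\tanh\tau\tan\omega$ gives
\begin{align*}
A'(\tau)&=C_n\int_0^{\pi/2}\frac{\sinh\tau\cosh\tau}{\cosh^2\tau-\cos^2\gamma}\sin^{n-2}\gamma\,d\gamma\\
&=C_n\int_0^{\pi/2}\sin^{n-2}\big(\arctan(\tanh\tau\tan\omega)\big)d\omega.
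\end{align*}
This is strictly increasing and tends to $0$ as $\tau\downarrow0$, which proves the claims about $A$. Next,
\begin{equation}\label{frullani}
-K=\int_0^\infty\big(e^{-a\cosh\tau}e^{az}-e^{-a}\big)\frac{da}a.
\end{equation}
Let $\nu=n/2-1$, and let $\mathrm I_\nu$ denote the modified Bessel function. The Funk--Hecke formula for $e^{az}$ yields
$$G_l(\tau)=\Gamma(n/2)\int_0^\infty e^{-a\cosh\tau}\Big(\frac2a\Big)^\nu\mathrm I_{l+\nu}(a)\frac{da}a.$$
Positivity and both monotonicity properties follow, because $0<\mathrm I_{l+1+\nu}<\mathrm I_{l+\nu}$. Finally, the numbers $G_l(0)=\Gamma(n-1)\Gamma(l)/\Gamma(l+n-1)$ are the eigenvalues of the logarithmic kernel on $\Sp^{n-1}$, quoted for $\Sp^n$ in section two. Lemma \ref{lem-kernel} is established. $\Box$

\begin{lem}\label{lem-three}
Let $n=3$. Then $\T$ maps $\mathcal D$ into itself, and $\kappa_2(\alpha)$ is strictly increasing for $\alpha>0$.
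\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-three}:}
By (\ref{frullani}), the first claim follows if the kernel $e^{az}$, $a>0$, preserves the nonincreasing functions of $|\theta_3|$ on $\Sp^2$. By approximation it suffices to treat a smooth such function $g$. Let $R=\theta_3\partial_1-\theta_1\partial_3$. Then $Rg$ is odd in $\theta_1$ and in $\theta_3$, and the monotonicity of $g$ means $\theta_1\theta_3Rg\ge0$. Since $R$ commutes with the kernel,
$$R\int e^{az}g(\bar\theta)d\bar\theta=\int e^{a\theta_2\bar\theta_2}\sinh(a\theta_1\bar\theta_1)\sinh(a\theta_3\bar\theta_3)\,Rg(\bar\theta)\,d\bar\theta.$$
The right side has the sign of $\theta_1\theta_3$, as required.

For the second claim, note that when $n=3$ and $\tau>0$,
$$A'(\tau)=\sinh\tau\,\log\coth\frac\tau2=1-\sum_{j\ge1}\frac{2e^{-2j\tau}}{4j^2-1}.$$
So $A''$ decreases in $|\tau|$. Hence, for $a>0$, the function $p(a,b)=A'(a-b)+A'(a+b)$ is positive and nonincreasing in $b\ge0$.

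Let $\rho_0,\rho_1$ be the centered radial solutions for two parameters $1<\beta_0<\beta_1$, and let $T$ be the odd increasing map that carries $\rho_0dt$ to $\rho_1dt$. Then $T(t)=(\beta_0/\beta_1)t+O(1)$. We claim that $T(t)\le t$ for $t\ge0$. Otherwise $T(t)-t$ attains a positive maximum $r$ over $[0,\infty)$ at some $t_0>0$, where $T'=1$ and $T''\le0$. Differentiating $\log T'=\log\rho_0-\log\rho_1\circ T$ gives
$$T''(t_0)=3\int_0^\infty\big(\beta_1p(t_0+r,T(\bar t))-\beta_0p(t_0,\bar t)\big)\rho_0(\bar t)\,d\bar t.$$
But $p(t_0+r,T(\bar t))\ge p(t_0+r,\bar t+r)\ge p(t_0,\bar t)>0$. So $T''(t_0)>0$, a contradiction.

Products and convolutions of nonnegative, even, radially nonincreasing functions are again of this type. Iterating the operator that defines $\kappa_2$, starting from a constant, we see that its top eigenfunction $\psi$ for $\rho_0$ is nonincreasing in $|t|$. By the claim, $\int\psi^2\rho_1\ge\int\psi^2\rho_0$. Now use $\psi Y$, with $Y$ of degree two, as a test function in (\ref{kappa-2}). This gives $\kappa_2(\beta_1-1)\ge(\beta_1/\beta_0)\,\kappa_2(\beta_0-1)$. Lemma \ref{lem-three} is established. $\Box$

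\end{document}
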